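\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\lto}{\longrightarrow}
\renewcommand{\bar}{\overline}

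\begin{document}

\title{Motivated cycles and Tate classes\\ on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a totally real field of even degree. We prove that the dihedral part of the middle cohomology of a Hilbert modular variety attached to $E$ is a CM motive in Andr\'e's category. Its Tate classes are therefore exactly the linear combinations of its Hodge classes, and they are spanned by motivated cycles. There is no condition on $E$, on the level, on the prime $\ell$ or on the number of Tate classes. For a nondihedral cuspidal representation we determine, again for all $E$ and $\ell$, exactly when the Tate classes are spanned by Hirzebruch--Zagier cycles.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{intro}

Fix a totally real number field $E$ of even degree $d$, not necessarily Galois over $\QQ$. For a compact open subgroup $U\leq\GL_2(\A_E^\infty)$ let $Y^U$ be the Hilbert modular variety of level $U$. We take $U$ to be neat, as the general case follows by passing to invariants under a finite group. Then $Y^U$ is smooth and quasi-projective of dimension $d$ over $\QQ$.

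Throughout, $\pi$ is a cuspidal automorphic representation of $\GL_2(\A_E)$ with $(\pi^\infty)^U\neq0$ whose component at each real place is the weight two discrete series with trivial central character. Choose a prime $\ell$ and an isomorphism $\iota:\CC\to\bar\QQ_\ell$, and let
$$
M^U_B(\pi)\leq H^d(Y^U(\CC),\CC),\qquad M^U_{\et,\iota}(\pi)\leq H^d_{\et}(Y^U\times\bar\QQ,\bar\QQ_\ell)
$$
be the $\pi^\infty$-isotypic components. For a number field $k\subset\bar\QQ\subset\CC$ with absolute Galois group $\Gal_k$ put
$$
T_k(\pi):=M^U_{\et,\iota}(\pi)(d/2)^{\Gal_k},\qquad T(\pi):=\bigcup_kT_k(\pi).
$$
The \emph{rank} of such a Hecke module is the multiplicity of $(\pi^\infty)^U$ in it. Tate's conjecture predicts that $T_k(\pi)$ is spanned by algebraic cycles over $k$, that is, it lies in the $\bar\QQ_\ell$-span of their classes.

For $d=2$ the conjecture is a theorem of Harder, Langlands and Rapoport \cite{HLR} in the nondihedral case, and of Murty and Ramakrishnan \cite{MR} and Klingenberg \cite{Kl} in the dihedral case. (One calls $\pi$ \emph{dihedral} if it is induced from a Hecke character of a quadratic extension of $E$.) Ramakrishnan \cite{Ra} treated nondihedral $\pi$ over Galois quartic fields. Getz and Hahn \cite{GH} proved the conjecture for the semisimplification of $M^U_{\et,\iota}(\pi)$ when $E/\QQ$ is Galois, $\pi$ is nondihedral, $\ell$ is large and $T(\pi)$ has rank at most one. Both \cite{Ra} and \cite{GH} exclude dihedral representations. As Ramakrishnan points out, these carry Tate classes that do not come from Hirzebruch--Zagier cycles.

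Our main result covers all dihedral representations, with Andr\'e's motivated cycles \cite{An} in place of algebraic cycles. Motivated cycles are obtained from algebraic cycles by inverting Lefschetz operators. They are absolute Hodge classes, and they are algebraic if the standard conjecture of Lefschetz type holds. A motivated cycle on $Y^U$ will mean the restriction of one on a smooth projective compactification. Let $N^U\leq H^d(Y^U(\CC),\QQ)$ be the subspace with
$$
N^U\otimes\CC=\bigoplus_{\pi\text{ dihedral}}M_B^U(\pi).
$$
It underlies a motive (\S\ref{sec-coho}). To a nondihedral $\pi$ we attach in \S\ref{sec-tens} a subfield $F(\pi)\leq E$ that does not depend on $\ell$. If $E/\QQ$ is Galois, it is the fixed field of those $\sigma$ for which $\pi^\sigma$ is a twist of $\pi$.

\begin{thm}\label{thm-main}
Let $E$, $U$, $\ell$ and $\iota$ be arbitrary.
\begin{enumerate}
\item[(a)] Over $\CC$ the motive $N^U$ lies in the Tannakian category generated by a CM abelian variety, and it satisfies the Mumford--Tate conjecture. The Tate classes in $N^U(d/2)\otimes\QQ_\ell$ are exactly the $\QQ_\ell$-linear combinations of Hodge classes, and all of these Hodge classes are motivated. If $\pi$ is dihedral, then for every number field $k$ the space $T_k(\pi)$ is spanned by motivated cycles over $k$, whatever its rank.

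\item[(b)] Let $\pi$ be nondihedral and put $m=[E:F(\pi)]$. Then $T(\pi)$ is spanned by Hirzebruch--Zagier cycles if and only if $m$ is odd, or $m=2$, or $E$ is biquadratic and $F(\pi)=\QQ$. In these cases, which include all those where $T(\pi)$ has rank at most one, $T_k(\pi)$ is spanned by algebraic cycles over $k$ for every number field $k$.
\end{enumerate}
\end{thm}

A proof of the Hodge conjecture for complex CM abelian varieties has recently appeared as a preprint \cite{OAI}; see also \cite{Mi2}. Theorem \ref{thm-main} does not use it. With it one can say more about algebraic cycles in the dihedral case.

\begin{thm}\label{thm-alg}
Grant the Hodge conjecture for CM abelian varieties. There is a smooth projective complex variety $\bar X$, not necessarily connected, and an injection
$$
N^U(d/2)\lto H_d(\bar X,\QQ)(-d/2),
$$
induced by an algebraic correspondence, that takes every Hodge class to the class of an algebraic cycle. If homological and numerical equivalence agree for cycles of dimension $d/2$ on $\bar X$, then $T_k(\pi)$ is spanned by algebraic cycles for all dihedral $\pi$ and all $k$.
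\end{thm}

\noindent\emph{Remarks.}
(1) The ranks in Theorem \ref{thm-main}(a) are large. If $\pi$ is attached to the base change to $E$ of a CM elliptic curve over $\QQ$, then $T(\pi)$ has rank $\binom{d}{d/2}$. This is so even when $E$ has no automorphism of order two, in which case there are no Hirzebruch--Zagier cycles at all.

(2) By (a), the Hodge and Tate conjectures for $N^U$ are equivalent. For $d=2$ the Lefschetz $(1,1)$ theorem therefore gives a proof of the theorem of \cite{MR,Kl} that uses no period relations. For biquadratic $E$, parts (a) and (b) together show that $T(\pi)$ is spanned by motivated cycles for every $\pi$ and at every level.

(3) Part (b) contains the main theorem of \cite{GH}. Its sufficiency half follows the method of \cite{HLR,Ra,GH}, and the biquadratic case is Ramakrishnan's. The conditions on $\ell$ and on semisimplicity are removed by quoting known results. The necessity half shows that this method reaches no further.

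(4) We do not prove the Tate conjecture in full. For $d\geq4$ the dihedral classes are not shown to be algebraic on $Y^U$ itself. For nondihedral $\pi$ outside the list in (b), we do not know that the Tate classes are motivated.

\medskip

The idea behind (a) is as follows. A dihedral form is a sum of binary theta series, and these extend to an arithmetic quotient $X$ of a product of $d$ complex balls. The variety $X$ also contains many products of $d$ Shimura curves. A class of degree $d$ on $X$ that vanishes on all of these products vanishes on the Hilbert modular variety. The theta forms on balls go back to Kazhdan \cite{Ka}, Shimura \cite{Sh} and Borel and Wallach \cite{BW}, and Shimura already used them to compare periods. Detecting holomorphic forms on rational translates of a subvariety is an idea of Oda \cite{Od}. Clozel and Venkataramana \cite{CV,Ve} used it with products of curves to show that certain Mumford--Tate groups of compact Shimura varieties are commutative.

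The paper is arranged as follows. In \S\ref{sec-mot} and \S\ref{sec-coho} we collect what is needed about motives and about the cohomology of $Y^U$. Products of balls are studied in \S\ref{sec-balls}, and theta series are extended to them in \S\ref{sec-theta}. For nondihedral $\pi$ we count Tate classes in \S\ref{sec-tens} and Hirzebruch--Zagier classes in \S\ref{sec-HZ}. The two theorems are proved in \S\ref{sec-main}.

\section{Abelian motives with abelian Galois action}\label{sec-mot}

Motives are those of \cite{An}, over $\CC$ and with rational coefficients. We use the same letter for a motive and its Betti realization. A motive is \emph{abelian} if it lies in the Tannakian subcategory generated by abelian varieties; the cohomology of a product of smooth projective curves is an example. We need three facts.
\begin{itemize}
\item[(M1)] Motives form a semisimple Tannakian category, with the Betti realization as a fiber functor \cite[Th\'eor\`eme 0.4]{An}.
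\item[(M2)] Hodge classes on abelian varieties are motivated \cite[Th\'eor\`eme 0.6.2]{An}. Hence the Hodge realization is fully faithful on abelian motives.
\item[(M3)] If $S$ is smooth and projective over $k\subset\CC$, the motivated cycles on $S_\CC$ are defined over $\bar k$. The group $\Gal(\bar k/k)$ acts on them through a finite quotient, compatibly with the $\ell$-adic realization, and the invariants are the motivated cycles over $k$ \cite[\S2.5]{An}.
\end{itemize}

Let $S$ be smooth and quasi-projective, and let $\bar S$ be a smooth projective compactification with strict normal crossings boundary. Write $h^d(S)$ for the image of $H^d(\bar S,\QQ)$ in $H^d(S,\QQ)$. It is the cokernel of the Gysin map from the boundary components \cite[8.2.8]{De}, so it is a motive. Pullback along a morphism and transfer along a finite \'etale morphism are morphisms of these motives, as one sees by extending the map to suitable compactifications.

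The next proposition is a standard consequence of the theorems of Faltings and Pohlmann.

\begin{prop}\label{prop-CM}
Let $S$ be defined over $\QQ$ and let $N\leq h^d(S_\CC)$ be an abelian submotive such that $N\otimes\QQ_\ell$ is stable under $\Gal_\QQ$. Suppose that an open subgroup acts on the semisimplification of $N\otimes\QQ_\ell$ through an abelian quotient. Then $N$ lies in the category generated by a CM abelian variety, and the identity component of the Zariski closure of $\Gal_\QQ$ is the Mumford--Tate group of $N$ over $\QQ_\ell$. Moreover, the classes in $N(d/2)\otimes\QQ_\ell$ with open stabilizer are the $\QQ_\ell$-linear combinations of Hodge classes.
\end{prop}

\begin{proof}
Choose an abelian variety $A\neq0$ such that $N$ lies in the category generated by $h^1(A)$, and let $G$ be its Mumford--Tate group. Then $N$ and $\QQ(1)$ are representations of $G$. By (M2) and (M3) there is a finitely generated field of definition $k$ for $A$ such that $\Gal(\bar k/k)$ acts on the $\ell$-adic realizations of $h^1(A)$, $N$ and $\QQ(1)$ through one homomorphism to $G(\QQ_\ell)$. After enlarging $k$, the Zariski closure $G_\ell$ of its image is connected. Note that $\Gal(\bar k/k)$ has open image in $\Gal_\QQ$.

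By Faltings' theorem over finitely generated fields \cite{Fa}, $G_\ell$ is reductive and its commutant on $H^1(A,\QQ_\ell)$ is spanned by endomorphisms of $A$. These commute with $G$. So every element of $\mathrm{Lie}\,G\otimes\QQ_\ell$ fixed by $G_\ell$ is central. The same holds for the image $G'$ of $G$ in $\GL(N)$, because $\mathrm{Lie}\,G'$ is a direct factor of $\mathrm{Lie}\,G$.

The image of $G_\ell$ in $G'_{\QQ_\ell}$ is connected and reductive, so by hypothesis it is a torus. It therefore centralizes a maximal torus of $G'_{\QQ_\ell}$. That maximal torus is then central, and so $G'$ is a torus.

A polarizable Hodge structure with commutative Mumford--Tate group lies in the category generated by a CM abelian variety (see the discussion of CM motives in \cite{Mi1}). By (M2) the same is true of the motive $N$. We may thus start again with $A$ of CM type. In that case $G_\ell=G_{\QQ_\ell}$ by \cite{Po}, and the remaining assertions follow.
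\end{proof}

\section{The cuspidal cohomology groups}\label{sec-coho}

Let $\Sigma$ be the set of real embeddings of $E$, so that
$$
Y^U(\CC)=\GL_2(E)\backslash(\CC-\RR)^\Sigma\times\GL_2(\A_E^\infty)/U.
$$
A $d$-form has \emph{type} $J\subseteq\Sigma$ if it has bidegree $(1,0)$ in the variables $v\in J$ and $(0,1)$ in the others. Let $c_v$ be the involution of $Y^U(\CC)$ that conjugates the variable $z_v$. We recall the following from \cite{Ha} and \cite{GG}. One has
\begin{equation}\label{eq-W}
M_B(\pi):=\varinjlim_UM_B^U(\pi)=W\otimes\pi^\infty,\qquad W=\bigoplus_{J\subseteq\Sigma}W_J,\qquad\dim W_J=1.
\end{equation}
The classes in $W_J\otimes\pi^\infty$ are represented by the cusp forms of type $J$ attached to $\pi$. The $c_v$ commute with $\GL_2(\A_E^\infty)$, and $c_v$ interchanges $W_J$ and $W_{J\cup\{v\}}$ for $v\notin J$. The $\pi^\infty$-isotypic parts of $H^d_c$ and $H^d$ agree. Thus $M_B^U(\pi)\leq h^d(Y^U)\otimes\CC$, and $M^U_B(\pi)$ is Poincar\'e dual to $M^U_B(\pi^\vee)$. By strong multiplicity one, the projector onto $M_B^U(\pi)$ is a linear combination of Hecke correspondences.

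The representation $\pi$ is dihedral if and only if $\pi\cong\pi\otimes\eta$ for some character $\eta\neq1$. This condition is preserved by $\Aut(\CC)$. The projector onto the sum of the dihedral components is therefore a rational combination $e$ of Hecke correspondences, and
$$
N^U=e\,h^d(Y^U)
$$
is a motive whose $\ell$-adic realization is stable under $\Gal_\QQ$.

Let $\rho:\Gal_E\to\GL_2(\bar\QQ_\ell)$ be the Galois representation attached to $\pi$ and $\iota$. We use the cohomological normalization, so that $\det\rho$ is a character of finite order times the inverse of the cyclotomic character $\varepsilon$. For $v\in\Sigma$ let $\rho^v$ be the corresponding representation of $\Gal_{v(E)}$.

\begin{thm}[Brylinski--Labesse \cite{BL}, Nekov\'a\v r \cite{Ne}]\label{thm-BL}
On a sufficiently small open subgroup of $\Gal_\QQ$, the semisimplification of $M^U_{\et,\iota}(\pi)$ is isomorphic to $\big(\bigotimes_{v\in\Sigma}\rho^v\big)\otimes(\pi^\infty)^U$. If $\pi$ is nondihedral, then $M^U_{\et,\iota}(\pi)$ is semisimple.
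\end{thm}

\section{Products of balls and products of curves}\label{sec-balls}

Let $L$ be a totally imaginary quadratic extension of $E$. Let $V$ be a Hermitian space over $L$ of dimension $2d$ with signature $(2d-1,1)$ at every $v\in\Sigma$, and put $G=\SU(V)$. Let $\BB_v$ be the ball of negative lines in $V_v$, with either of its two invariant complex structures. For a neat congruence subgroup $\Delta\leq G(E)$ put
\begin{equation}\label{eq-X}
X:=\Delta\backslash\prod_{v\in\Sigma}\BB_v.
\end{equation}
This is a smooth quasi-projective variety of dimension $d(2d-1)>d$. Since $V$ has Witt index one, its Baily--Borel compactification $X^*$ is obtained by adding finitely many points. Forms of type $J$ on $X$ are defined as in \S\ref{sec-coho}.

\begin{lem}\label{lem-harm}
One has $H^d(X,\QQ)=h^d(X)$. Every class in $H^d(X,\CC)$ is represented by the sum of a $G(E_\infty)$-invariant form and of closed forms of types $J\subseteq\Sigma$.
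\end{lem}

\begin{proof}
The boundary is finite and $d<\dim X$, so the restriction $IH^d(X^*)\to H^d(X)$ is an isomorphism. By the decomposition theorem it factors through the cohomology of a resolution of $X^*$. This proves the first assertion.

By the theorem of Looijenga \cite{Lo} and Saper and Stern \cite{SS}, $IH^d(X^*,\CC)$ is the $L^2$-cohomology of $X$. Every class is therefore represented by a square integrable harmonic form. The metric is locally a product of K\"ahler metrics, so the Laplacian preserves the bidegree in each factor. The metric is also complete. Hence each component $\alpha$ of our form with fixed bidegrees is closed.

If $\alpha$ has positive degree in all $d$ factors, then it is of type $J$ for some $J$. Otherwise it has degree zero in some factor $\BB_v$, and we argue as Matsushima and Shimura do for products of half planes. The equation $d\alpha=0$ shows that $\alpha$ is independent of the variable in $\BB_v$. So $\alpha$ is invariant under $\Delta\cdot G(E_v)$, which is dense in $G(E_\infty)$ by strong approximation.
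\end{proof}

A \emph{polydisc} will mean a product $\prod_v\DD_v$, where $\DD_v\subset\BB_v$ is the disc of negative lines in a plane of signature $(1,1)$ in $V_v$. The group $G(E_\infty)$ permutes the polydiscs transitively.

\begin{lem}\label{lem-curves}
There is a polydisc $\DD$ such that, for every $g\in G(E)$, the map $g\DD\to X$ factors through a product $Z_g$ of $d$ compact Shimura curves with universal cover $g\DD$.
\end{lem}

\begin{proof}
For each $v$ write $V_v$ as an orthogonal sum of planes indexed by $w\in\Sigma$, where the plane with $w=v$ has signature $(1,1)$ and the others are positive definite. Choose orthogonal bases of these planes. Approximate them at all $v$ simultaneously by vectors of $V$, and orthogonalize. Signatures do not change under small perturbations, so we obtain an orthogonal decomposition
$$
V=\bigoplus_{w\in\Sigma}P_w
$$
over $L$ in which $P_w$ has signature $(1,1)$ at $w$ and is positive definite at the other real places.

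Let $\DD_v$ be the disc of negative lines in $P_v\otimes_{E,v}\RR$. The subgroup $\SU(P_w)\leq G$ acts trivially on $P_v$ for $v\neq w$. It therefore preserves $\DD=\prod_v\DD_v$ and moves only the factor $\DD_w$. Thus $\DD\to X$ factors through
$$
Z_1=\prod_{w\in\Sigma}\big(\Delta\cap\SU(P_w)\big)\backslash\DD_w.
$$
Here $\SU(P_w)$ is the norm one group of a quaternion algebra over $E$ that is split at $w$ and at no other real place. As $d\geq2$, each factor is a compact Shimura curve. For general $g$ use the planes $gP_w$.
\end{proof}

Let $S$ be a smooth connected quasi-projective variety. Call a morphism $i:S\to X$ a \emph{polydisc morphism} if it lifts to an isomorphism from the universal cover of $S$ onto a polydisc.

\begin{prop}\label{prop-ker}
There is a finite disjoint union $Z$ of varieties $Z_g$ such that
$$
\ker\big(H^d(X,\QQ)\to H^d(Z,\QQ)\big)\subseteq\ker\big(i^*:H^d(X,\QQ)\to H^d(S,\QQ)\big)
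$$
for every polydisc morphism $i:S\to X$. Consequently $i^*H^d(X,\QQ)$ is an abelian submotive of $h^d(S)$.
\end{prop}

\begin{proof}
Since $H^d(X,\QQ)$ is finite dimensional, we can choose $Z$ so that a class vanishing on $Z$ vanishes on every $Z_g$. Represent such a class by a form $\alpha$ as in Lemma \ref{lem-harm}.

The pullback of $\alpha$ to $Z_g$ is harmonic. Indeed, an invariant form pulls back to an invariant form on the polydisc. A closed form of type $J$ pulls back to a closed form of type $J$, and this is a holomorphic $d$-form once the complex structure is reversed on the curves indexed by $\Sigma-J$.

The pullback is also exact, and $Z_g$ is compact. Hence it is zero as a differential form, that is, $(g^*\alpha)|_\DD=0$ for all $g\in G(E)$. Since $G(E)$ is dense in $G(E_\infty)$, the same holds for all $g\in G(E_\infty)$. So $\alpha$ vanishes on every polydisc, and $i^*\alpha=0$.

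By Lemma \ref{lem-harm} both maps in the statement are morphisms of motives. By (M1) the image of $i^*$ is then a subquotient of $h^d(Z)$, which is abelian.
\end{proof}

For a smooth quasi-projective variety $Y$, let $A(Y)\leq H^d(Y,\QQ)$ be the sum of the spaces $p_*i^*H^d(X,\QQ)$ over all diagrams
\begin{equation}\label{eq-diag}
Y\xleftarrow{\ p\ }S\xrightarrow{\ i\ }X.
\end{equation}
Here $X$ is any variety of the form \eqref{eq-X}, $i$ is a polydisc morphism, and $p$ is a finite \'etale cover of a connected component of $Y$.

\begin{cor}\label{cor-A}
The space $A(Y)$ is an abelian submotive of $h^d(Y)$. These spaces are preserved by pullback and by transfer along finite \'etale morphisms.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{prop-ker}, and stability under transfer is clear. Stability under pullback follows by base change, since a connected finite \'etale cover of $S$ again maps to $X$ by a polydisc morphism.
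\end{proof}

\section{Extending binary theta series}\label{sec-theta}

Let $L$ be as in \S\ref{sec-balls}. Let $\Phi=(\Phi_v)_{v\in\Sigma}$ be a CM type, with $\Phi_v:L\to\CC$ extending $v$. For $a\in E^\times$ and $z$ in the product $\HH^\Sigma$ of upper half planes, put $z_v^a=z_v$ if $v(a)>0$ and $z_v^a=\bar z_v$ otherwise. For a Schwartz function $\phi$ on $\A_L^\infty$ define a $d$-form on $\HH^\Sigma$ by
\begin{equation}\label{eq-theta}
\vartheta(a,\Phi,\phi):=\sum_{x\in L}\phi(x)\bigwedge_{v\in\Sigma}\Phi_v(x)\exp\big(2\pi\sqrt{-1}\,v(ax\bar x)z_v^a\big)\,dz_v^a.
\end{equation}

\begin{prop}\label{prop-ext}
For every $(a,\Phi,\phi)$ there is a variety $X$ as in \eqref{eq-X} and a closed $d$-form $\Omega$ on $X$ with the following property. For each sufficiently small congruence subgroup $\Gamma\leq\SL_2(E)$ there is a polydisc morphism $i:\Gamma\backslash\HH^\Sigma\to X$ with $i^*\Omega=\vartheta(a,\Phi,\phi)$.
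\end{prop}

\begin{proof}
\emph{The embedding.} Let $\delta\in L^\times$ satisfy $\bar\delta=-\delta$; its signs will be chosen below. Give $H=L^2$ the skew-Hermitian form $x_1\bar y_2-x_2\bar y_1$, so that $\SU(H)=\SL_2$ over $E$. Give $V_0=L^{2d-2}$ the form $\delta\sum_jx_j\bar y_j$, and put $V=H\oplus V_0$. After division by $\delta$, the form on $V$ is Hermitian of signature $(n,1)$ at every real place, where $n=2d-1$.

The inclusion $\SL_2\leq G=\SU(V)$ identifies $\HH^\Sigma$ with a polydisc. Give each $\BB_v$ the complex structure for which this identification is holomorphic. For $\Gamma\leq\Delta$ the resulting map $i:\Gamma\backslash\HH^\Sigma\to X$ is algebraic by Borel's theorem \cite{Bo}.

\emph{The Weil representation.} The trace to $E$ of the skew-Hermitian form makes $V$ a symplectic space over $E$. Its metaplectic cover splits over $G(\A_E)$, compatibly with the splitting over rational points \cite[\S3.1]{GR}. For each nontrivial character of $\A_E/E$ we thus have a Weil representation $\omega_V$ of $G(\A_E)$ and a $G(E)$-invariant theta functional $\Theta_V$ on it. One has
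$$
\omega_V=\omega_H\otimes\omega_{V_0},\qquad\Theta_V=\Theta_H\otimes\Theta_{V_0}.
$$
The splitting over $\SL_2(\A_E)$ is unique. So this group acts on the first factor alone, through the usual Weil representation on Schwartz functions on $\A_L$. We choose the additive character so that $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts by multiplication by $\psi(abx\bar x)$, where $\psi_v(b)=\exp(2\pi\sqrt{-1}\,b)$ at real places.

\emph{A local cocycle.} Fix $v\in\Sigma$. Choose an orthogonal basis $e_0,\dots,e_n$ of $V_v$ such that $e_0$ is negative and $e_0,e_1$ span the two eigenlines of $\SO_2$ in $H_v$. Let $K_v$ be the stabilizer in $G(E_v)$ of the line of $e_0$, and let $\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition.

The Fock model of $\omega_{V,v}$ is $\CC[t,u_1,\dots,u_n]$, with $t$ attached to $e_0$ and $u_j$ to $e_j$ (see \cite[Chapter VIII]{BW}). The space $\mathfrak p$ has a basis $X_j,Y_j$, $1\leq j\leq n$, acting by
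$$
X_j=u_jt,\qquad Y_j=\frac{\partial^2}{\partial u_j\,\partial t},
$$
and $X_1,Y_1$ span $\mathfrak p\cap\mathfrak{sl}_2$. The group $K_v\cong\mathrm U(n)$ acts by linear substitutions, twisted by a square root of their determinant. Since $K_v$ lies in the special unitary group, the character by which a substitution scales $t$ equals its determinant on the span of the $u_j$. As $K_v$ is connected, the twist is this same character. So the vectors $u_j$ transform under $K_v$ exactly as the operators $X_j$ do, and
$$
\varphi_v(X_j):=u_j,\qquad\varphi_v(Y_j):=0
$$
defines an element of $\mathrm{Hom}_{K_v}(\mathfrak p,\omega_{V,v})$. It is a relative Lie algebra cocycle, because
\begin{align*}
X_r\varphi_v(X_j)-X_j\varphi_v(X_r)&=u_rtu_j-u_jtu_r=0,\\
Y_r\varphi_v(X_j)-X_j\varphi_v(Y_r)&=\partial^2u_j/\partial u_r\partial t=0.
\end{align*}
Its restriction to $\mathfrak{sl}_2$ kills $Y_1$ and sends $X_1$ to the product of $u_1\in\omega_{H,v}$ and the vacuum vector of $\omega_{V_0,v}$.

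\emph{The choice of $\delta$.} View $\omega_{H,v}$ as a space of functions on $L_v$. The span of $u_1$ and $t$ is the span of
\begin{equation}\label{eq-gauss}
\Phi_v(x)e^{-2\pi|v(a)|x\bar x}\qquad\text{and}\qquad\overline{\Phi_v(x)}e^{-2\pi|v(a)|x\bar x}.
\end{equation}
The center of $\mathrm U(H_v)$ acts on $u_1$ and $t$ by distinct characters, and up to a character it acts on functions by rotation. Hence $u_1$ is a multiple of one of the functions \eqref{eq-gauss} and $t$ is a multiple of the other. Changing the sign of $\delta$ at $v$ does not alter $H$ or $\omega_H$. It does interchange the positive and the negative eigenline in $H_v$, and so it interchanges $u_1$ and $t$. Since $E^\times$ has elements of every signature, we may choose $\delta$ so that $u_1$ is a multiple of the first function for every $v$.

\emph{The global form.} Let $\phi_0$ be a vector in the finite part of $\omega_{V_0}$ such that
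$$
C:=\Theta_{V_0}(\text{vacuum}\otimes\phi_0)\neq0.
$$
Such a vector exists. In a rational Schr\"odinger model the vacuum is a Gaussian, and the characteristic function of a small compact open subgroup makes the term at the origin dominate.

Let $\Delta$ be a neat congruence subgroup fixing $\phi\otimes\phi_0$. The map
$$
f\longmapsto\Big(g\mapsto\Theta_V\big(\omega_V(g)f\otimes\phi\otimes\phi_0\big)\Big)
$$
from the archimedean Fock space to $C^\infty(\Delta\backslash G(E_\infty))$ commutes with the Lie algebra and with $\prod_vK_v$. It carries the $d$-cocycle $\bigotimes_v\varphi_v$ to a closed $d$-form $\Omega$ on $X$.

To compute $i^*\Omega$, apply to the first function in \eqref{eq-gauss} the upper triangular matrix with positive diagonal that moves $\sqrt{-1}$ to $z_v$. The result is
$$
\mathrm{Im}(z_v)\,\Phi_v(x)\exp\big(2\pi\sqrt{-1}\,v(a)x\bar x\,z_v^a\big).
$$
By $\SO_2$-equivariance the form dual to $X_1$ is a nonzero multiple of $dz_v^a/\mathrm{Im}(z_v)$. So $i^*\Omega$ is a nonzero multiple of $C\,\vartheta(a,\Phi,\phi)$, and it remains to rescale $\Omega$.
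\end{proof}

\begin{lem}\label{lem-new}
Let $\pi$ be dihedral and let $J\subseteq\Sigma$. There is a nonzero form in $W_J\otimes\pi^\infty$ whose restriction to each connected component, suitably uniformized by $\HH^\Sigma$, is a finite sum of forms \eqref{eq-theta}.
\end{lem}

\begin{proof}
Since $\pi$ has weight two at every real place, it is induced from a totally imaginary quadratic extension $L$. The inducing character corresponds to an ideal character $\chi$, of conductor $\mathfrak f$ say, with
$$
\chi(x\OO_L)=\epsilon(x)\prod_v\Phi_v(x)\qquad(x\text{ prime to }\mathfrak f).
$$
Here $\Phi$ is a CM type and $\epsilon$ is a character modulo $\mathfrak f$, which we extend by zero. The newform has Fourier coefficients $\lambda(\mathfrak m)=\sum\chi(\mathfrak A)$, the sum being over the integral ideals $\mathfrak A$ prime to $\mathfrak f$ with $N_{L/E}\mathfrak A=\mathfrak m$.

Take the newform of type $J$. At any level, each connected component is uniformized by $\HH^\Sigma\times\{\mathrm{diag}(y,1)u\}$, where $y$ is a finite idele and $u$ fixes the new vector. There the Whittaker expansion of the newform is a constant multiple of
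$$
\sum_\xi\lambda(\xi\mathfrak y)\bigwedge_v\exp\big(2\pi\sqrt{-1}\,v(\xi)z_v^\xi\big)\,dz_v^\xi,
$$
where $\mathfrak y$ is a fractional ideal and $\xi\in E^\times$ runs over the elements that are positive exactly at $J$.

This is a sum over pairs $(\xi,\mathfrak A)$ with $N_{L/E}\mathfrak A=\xi\mathfrak y$. Allow $\mathfrak A$ to be any fractional ideal, the added terms being zero. Then $x\in L^\times$ acts on the pairs by $(\xi,\mathfrak A)\mapsto(x\bar x\xi,x\mathfrak A)$. There are finitely many orbits, because the class group of $L$ is finite and $N_{L/E}\OO_L^\times$ has finite index in $\OO_E^\times$. Each stabilizer is the finite group of units of relative norm one. Represent an orbit by $(a,\mathfrak B)$ with $\mathfrak B$ prime to $\mathfrak f$. Its contribution is a multiple of $\vartheta(a,\Phi,\phi)$, where $\phi$ is the product of $\epsilon$ and the characteristic function of $\mathfrak B^{-1}\widehat\OO_L$.
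\end{proof}

\begin{thm}\label{thm-ab}
One has $N^U\leq A(Y^U)$. In particular $N^U$ is an abelian motive.
\end{thm}

\begin{proof}
By Corollary \ref{cor-A}, the space $\mathcal A=\varinjlim_{U'}A(Y^{U'})\otimes\CC$ is stable under $\GL_2(\A_E^\infty)$, and its $U$-invariants are $A(Y^U)\otimes\CC$.

Let $\beta$ be the form of Lemma \ref{lem-new}, viewed at a neat level $U'$. Cover a component of $Y^{U'}$ by $p:\Gamma\backslash\HH^\Sigma\to Y^{U'}$ with $\Gamma$ small. By Proposition \ref{prop-ext}, $p^*[\beta]$ is a finite sum of classes $i^*[\Omega]$, so $p_*p^*[\beta]\in\mathcal A$. This class is $\deg(p)$ times the restriction of $[\beta]$ to the component. Summing over the components gives $[\beta]\in\mathcal A$. As $\pi^\infty$ is irreducible, $\mathcal A$ contains $W_J\otimes\pi^\infty$. This holds for all $J$ and all dihedral $\pi$.
\end{proof}

\section{Tensor products in the nondihedral case}\label{sec-tens}

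In this section and the next $\pi$ is nondihedral. We write $\Ad$ for the three dimensional adjoint representation of $\GL_2$.

\begin{lem}\label{lem-big}
For every $\ell$ the Zariski closure of the image of $\rho$ contains $\SL_2$.
\end{lem}

\begin{proof}
This is well known, and the argument is Ribet's. The representation $\rho$ is irreducible \cite{Ta}, and it is Hodge--Tate with distinct weights \cite{Sk}. So the closure of its projective image is reductive and infinite. If it were not $\PGL_2$, it would be the normalizer of a torus. Then $\rho\cong\rho\otimes\eta$ for a quadratic character $\eta\neq1$, and $\pi$ would be dihedral.
\end{proof}

Write $v\sim w$ if $\Ad\,\rho^v$ and $\Ad\,\rho^w$ are isomorphic on an open subgroup. This is a $\Gal_\QQ$-invariant equivalence relation on the transitive $\Gal_\QQ$-set $\Sigma$. Its classes are therefore the fibers of restriction to a subfield $F=F(\pi)$ of $E$. Put $m=[E:F]$.

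\begin{lem}\label{lem-twist}
If $v\sim w$, then $\rho^w$ is a twist of $\rho^v$ by a character of finite order on all of $\Gal_{v(E)w(E)}$. Consequently $F$ is independent of $\ell$ and $\iota$, and $\sigma\in\Aut(E)$ is trivial on $F$ if and only if $\pi^\sigma$ is a twist of $\pi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-big}, $\Ad\,\rho^v$ is irreducible on every open subgroup. Schur's lemma gives $\Ad\,\rho^w\cong\Ad\,\rho^v\otimes\kappa$ for a character $\kappa$ of finite order. Self-duality gives $\kappa^2=1$ and determinants give $\kappa^3=1$, so $\kappa=1$. The isomorphism can be scaled to lie in $\SO_3=\PGL_2$. Hence $\rho^w$ is a twist of $\rho^v$, and comparing determinants shows that the twist has finite order.

By Chebotarev's theorem the relation $v\sim w$ can thus be read off from the Satake parameters of $\pi$, which gives the independence. For the last assertion take $w=v\sigma$ and use strong multiplicity one.
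\end{proof}

The following count is in \cite[\S6]{GH} for $E/\QQ$ Galois and $\ell$ large.

\begin{prop}\label{prop-rank}
If $m$ is odd then $T(\pi)=0$. If $m$ is even then $T(\pi)$ has rank $b_m^{d/m}$, where $b_m=\binom{m}{m/2}-\binom{m}{m/2-1}$.
\end{prop}

\begin{proof}
On a small open subgroup we can write $\rho^v=\varepsilon^{-1/2}\otimes\rho_0^v$, where $\rho_0^v$ has Zariski dense image in $\SL_2$, and $\rho_0^v\cong\rho_0^w$ if and only if $v\sim w$. Choose one $v$ in each of the $d/m$ classes, and consider the Lie algebra of the Zariski closure of the image in $\SL_2^{d/m}$. All automorphisms of $\mathfrak{sl}_2$ are inner, so by Goursat's lemma this Lie algebra surjects onto each pair of factors. It is then all of $\mathfrak{sl}_2^{d/m}$ by Ribet's lemma \cite{Ri}.

By Theorem \ref{thm-BL}, the rank of $T(\pi)$ is the $(d/m)$-th power of the dimension of the $\SL_2$-invariants in the $m$-th tensor power of the standard representation. That dimension is the multiplicity of the weight $0$ minus the multiplicity of the weight $2$.
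\end{proof}

\section{The span of the Hirzebruch--Zagier cycles}\label{sec-HZ}

Let $\sigma\in\Aut(E)$ have order two. Let $K$ be its fixed field and $\Sigma_K$ the set of real places of $K$. Let $B\subset M_2(E)$ be a quaternion algebra over $K$ with $B\otimes_KE=M_2(E)$. Then $B$ is split at the real places, and at each level there is a morphism
$$
S_B:=B^\times\backslash(\CC-\RR)^{\Sigma_K}\times(B\otimes\A_K^\infty)^\times/U_B\lto Y^U,
$$
where $U_B=U\cap(B\otimes\A_K^\infty)^\times$. For $v$ above $w\in\Sigma_K$ it is given by $z_v=g_vz_w$ for some $g_v\in\GL_2(\RR)$.

By a \emph{Hirzebruch--Zagier cycle} we mean a component of a Hecke translate of the image of some $S_B$. These are the Shimura subvarieties of dimension $d/2$. The twisted cycles of \cite{Ra,GH} are linear combinations of them.

\begin{prop}\label{prop-HZ}
Let $s$ be the number of elements of order two in $\Aut(E/F)$. Let $r$ be the rank of the span of the projections of the Hirzebruch--Zagier cycles to $M_B^U(\pi)$. Then
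$$
\min(s,2)\leq r\leq s.
$$
\end{prop}

\begin{proof}
We work in the limit over $U$; the span at level $U$ is obtained by taking invariants. Since $\pi^\vee$ is a twist of $\pi$, it has the same field $F$. It is therefore enough to treat the projections to $M_B(\pi^\vee)$. By duality these are linear forms on $M_B(\pi)$, given by integrating cusp forms over the cycles (see \cite{HLR,GG}).

The locally constant functions on the varieties $S_B$ are spanned by the functions $\mu\circ\Nrd$, where $\mu$ is a Hecke character of $K$ of finite order. So our linear forms span the same space as the $\GL_2(\A_E^\infty)$-translates of
$$
P_{B,\mu}:W\otimes\pi^\infty\lto\CC,\qquad\beta\longmapsto\mathrm{vol}(U_B)\int_{S_B}(\mu\circ\Nrd)\,\beta,
$$
the integral being taken at any sufficiently deep level.

Suppose that $P_{B,\mu}\neq0$. This form transforms under $(B\otimes\A_K^\infty)^\times$ by $\mu^{-1}\circ\Nrd$. At a finite place of $K$ that splits in $E$, it therefore gives a nonzero equivariant pairing between the two local components of $\pi$. The primes of $E$ above such places have density one. Chebotarev's theorem, applied to $\rho$, gives
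\begin{equation}\label{eq-dist}
\pi^\sigma\cong\pi^\vee\otimes(\mu\circ N_{E/K})^{-1}.
\end{equation}
By Lemma \ref{lem-twist} we get $\sigma\in\Aut(E/F)$. Since $\pi$ is nondihedral, \eqref{eq-dist} determines $\mu\circ N_{E/K}$. The real places of $K$ split in $E$, so the signs $\mu_w(-1)$ for $w\in\Sigma_K$ depend only on $\pi$ and $\sigma$.

Call $J$ \emph{adapted} to $\sigma$ if it contains exactly one element of each pair $\{v,v\sigma\}$. A form of type $J$ pulls back to zero on $S_B$ unless $J$ is adapted. If $v$ and $v\sigma$ lie above $w$, then $c_vc_{v\sigma}$ induces on $S_B$ the conjugation of $z_w$. This reverses the orientation and multiplies $\mu\circ\Nrd$ by $\mu_w(-1)$. Hence
$$
P_{B,\mu}\circ c_vc_{v\sigma}=-\mu_w(-1)P_{B,\mu}.
$$
The involutions $c_vc_{v\sigma}$ generate a group that permutes the adapted sets simply transitively. It follows that there is a linear form $\lambda_\sigma$ on $W$, independent of $B$ and $\mu$, such that $P_{B,\mu}$ is the tensor product of $\lambda_\sigma$ and a linear form on $\pi^\infty$. Moreover $\lambda_\sigma(W_J)\neq0$ exactly when $J$ is adapted to $\sigma$. This proves $r\leq s$.

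Now let $\sigma\in\Aut(E/F)$ have order two. By Lemma \ref{lem-twist}, $\pi^\sigma$ is a twist of $\pi$. As $\pi$ is nondihedral, \cite[Theorem 2]{LR} shows that some twist of $\pi$ is $\sigma$-invariant, and hence a base change from $K$. The Asai $L$-function of $\pi$ relative to $E/K$, twisted by a suitable unitary character $\mu$, then has a pole at $1$. By \cite{HLR,Fl}, the period of $\pi$ against $\mu\circ\det$ over $\A_K^\times\GL_2(K)\backslash\GL_2(\A_K)$ is nonzero. Here $\mu^{-2}$ is the restriction of the central character of $\pi$, so $\mu$ has finite order.

At each $w\in\Sigma_K$ the equivariant pairing between $\pi_v$ and $\pi_{v\sigma}$ is unique up to a scalar. It is nondegenerate, so it pairs the vector of weight $2$ nontrivially with the vector of weight $-2$. The period is therefore nonzero on a form of adapted type. In other words, $P_{M_2(K),\mu}\neq0$.

Finally let $\sigma'\neq\sigma$ be another element of order two in $\Aut(E/F)$. Some set adapted to $\sigma$ contains both $v$ and $v\sigma'$, and this set is not adapted to $\sigma'$. So $\lambda_\sigma$ and $\lambda_{\sigma'}$ are linearly independent, and $r\geq\min(s,2)$.
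\end{proof}

\section{Proofs of the main theorems}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) By Theorem \ref{thm-ab} the motive $N^U$ is abelian. For dihedral $\pi$ the representation $\rho$ is induced from a character. By Theorem \ref{thm-BL}, an open subgroup therefore acts on the semisimplification of $N^U\otimes\QQ_\ell$ through an abelian quotient. Proposition \ref{prop-CM} now shows that $N^U$ is of CM type, that it satisfies the Mumford--Tate conjecture, and that its Tate classes are the $\QQ_\ell$-linear combinations of its Hodge classes.

These Hodge classes are motivated by (M2). By (M1) they lift to motivated cycles on a smooth compactification of $Y^U$, which we take to be defined over $\QQ$. Thus, for dihedral $\pi$, an element of $T_k(\pi)$ is a $\bar\QQ_\ell$-linear combination of motivated cycles. By (M3) we may average this expression over $\Gal_k$, and we obtain a combination of motivated cycles over $k$.

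(b) The projection of a Hirzebruch--Zagier cycle to the $\pi^\infty$-isotypic component is a linear combination of such cycles, and it lies in $T(\pi)$. So we must decide when the number $r$ of Proposition \ref{prop-HZ} equals the rank in Proposition \ref{prop-rank}. Recall that the order of $\Aut(E/F)$ divides $m$.
\begin{itemize}
\item If $m$ is odd, both numbers are zero.
\item If $m=2$, the rank is $1$ and $r=s=1$.
\item If $m=4$, the rank is $2^{d/4}$ and $s\leq3$. Equality forces $d=4$ and $s\geq2$, so that $F=\QQ$ and $E$ is biquadratic. Conversely, in that case $r\geq2$ and equality holds.
\item If $m=6$, the rank is at least $5$ and $s\leq3$.
\item If $m\geq8$ is even, the rank is at least $b_m\geq2^{m/2-1}\geq m>s$.
\end{itemize}
This proves the criterion. It also shows that the rank is at most one exactly in the first two cases. Hirzebruch--Zagier cycles are defined over $\bar\QQ$, so the assertion over $k$ follows by averaging as in (a).
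\end{proof}

For Theorem \ref{thm-alg} we need one more lemma. Its proof is the usual invariant theory argument of Hazama and Murty.

\begin{lem}\label{lem-HC}
The Hodge conjecture for CM abelian varieties implies the Hodge conjecture for every product $Z$ of compact Shimura curves as in Lemma \ref{lem-curves}.
\end{lem}

\begin{proof}
After passing to finite covers, we may assume that each curve is a component of an adelic quaternionic Shimura curve of neat level. Let $A$ be the product of the Jacobians of all the components of these adelic curves. The map $H^*(A,\QQ)\to H^*(Z,\QQ)$ is surjective, so it suffices to treat $A$. Let $G$ be the Hodge group of $A$.

The Hecke correspondences decompose $H^1(A,\CC)$ into two dimensional representations of $G_\CC$. Each has Hodge type $(1,0)+(0,1)$, and so do all of its conjugates under $\Aut(\CC)$. Hence each has trivial determinant on $G$. The reducible ones are sums of characters, and together they form the $H^1$ of the largest CM isogeny factor $A_0$ of $A$. The center of $\mathrm{Lie}\,G_\CC$ acts trivially on the irreducible ones. The derived algebra is a product of copies of $\mathfrak{sl}_2$, and each irreducible one is the standard representation of one copy.

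The tensor invariants of $\SL_2$ are generated in degree two. So the Hodge classes on $A$ are generated by divisor classes and by Hodge classes on $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-alg}]
We suppress Tate twists. By Theorem \ref{thm-ab} there are finitely many diagrams \eqref{eq-diag} whose images $p_*i^*H^d(X,\QQ)$ span a space containing $N^U$. Let $\bar X$ be the disjoint union of smooth projective compactifications of the varieties $X$ that occur. By Lemma \ref{lem-harm}, the maps $e\,p_*i^*$ give a surjection of Hodge structures
$$
f:H^d(\bar X,\QQ)\lto N^U,
$$
and $f$ preserves algebraic classes. Its transpose
$$
f^t:(N^U)^\vee\lto H_d(\bar X,\QQ)
$$
is injective, and Poincar\'e duality identifies $(N^U)^\vee$ with $N^U$.

Let $Z\to\bar X$ be the union of the products of curves given by Proposition \ref{prop-ker}. Every class that vanishes on $Z$ is killed by $f$. So the image of $f^t$ lies in the image of $H_d(Z,\QQ)$. If $\xi$ is a Hodge class, then $f^t\xi$ lifts to a Hodge class on $Z$, because polarizable Hodge structures are semisimple. By Lemma \ref{lem-HC}, $f^t\xi$ is algebraic.

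Suppose now that homological and numerical equivalence agree for cycles of dimension $d/2$ on $\bar X$. For each nonzero Hodge class $\xi\in(N^U)^\vee$ there is then an algebraic class $\gamma\in H^d(\bar X,\QQ)$ with
$$
\langle\xi,f\gamma\rangle=\langle f^t\xi,\gamma\rangle\neq0.
$$
The Hodge classes of $N^U$ and of its dual are in perfect duality. Hence the algebraic classes $f\gamma$ span the Hodge classes of $N^U$. Algebraic classes over $\CC$ are represented by cycles over $\bar\QQ$. Theorem \ref{thm-main}(a) and averaging over $\Gal_k$ complete the proof.
\end{proof}

\end{document}
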